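# Exact radiating and radiationless shock fronts ruled by third-order dispersion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the defocusing nonlinear Schrödinger equation with third-order dispersion has traveling shock fronts of finite strength that join a continuous wave to a periodic train of resonant radiation. They exist in explicit ranges of power and velocity, which include a case previously studied by simulation. We also determine all pairs of normally dispersive continuous waves that can be joined with no radiation at all. For any two frequencies there is exactly one choice of powers and velocity, which we give in closed form.

---

When weak dispersion arrests wave breaking, the classical shock gives way to a spreading oscillatory fan, a dispersive shock wave (DSW) [1]. In fibers pumped near the zero-dispersion frequency, third-order dispersion (TOD) lets the fan emit resonant radiation (RR), as solitons do [2]. Conforti, Baronio and Trillo [3] identified this mechanism in the defocusing nonlinear Schrödinger equation (dNLSE). They gave a phase-matching rule for the RR frequency and used it to explain the experiment of Ref. [4]. Their simulations also showed that strong TOD collapses the fan into a single radiating front, which they approximated by a classical shock moving at the Rankine–Hugoniot velocity.

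Sprenger and Hoefer [5] later recognized such fronts, in the weakly nonlinear Kawahara model, as traveling waves joining a constant state to a periodic one. They have since been described by modulation theory and its jump conditions [6,7], and computed as intersections of invariant manifolds [8]. Related connections between periodic states have been obtained by normal forms and numerical continuation [9]. Jump conditions, however, are only necessary, and we know of no proof that the dNLSE has radiating fronts of finite strength. In this Letter we give one, with no small parameter. We also show that TOD does not always make a front radiate, and we classify the exceptions.

We use the normalization of Ref. [3],

$$i\varepsilon\psi_z+D(i\varepsilon\partial_t)\psi+|\psi|^2\psi=0,\qquad D(\omega)=\frac{\omega^2}{2}+\frac{\beta_3\omega^3}{6},\tag{1}$$

with $\beta_3<0$; the other sign follows from $t\to-t$. We write $\rho=|\psi|^2$ for the power and $u=-\varepsilon\,\partial_t\arg\psi$ for the chirp. Let a front of velocity $V=dt/dz$ advance into a continuous wave (CW) $\rho_r,u_r$ with normal dispersion $d_r=1+\beta_3u_r>0$. We set

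$$\psi=\sqrt{\rho_r}\,A(x)\,e^{i(kz-t/|\beta_3|)/\varepsilon},\qquad x=\frac{d_r\,(t-Vz)}{\varepsilon|\beta_3|},$$

and fix $k$ so that the CW is $A=e^{ix}$. Then

$$A_{xxx}+(3-c)A_x=i\,(2-c-r+r|A|^2)A,\tag{2}$$

where the scaled power and velocity are

$$r=\frac{6\beta_3^2\rho_r}{d_r^3},\qquad c=\frac{6|\beta_3|\,[V-D'(u_r)]}{d_r^2}.\tag{3}$$

Two critical velocities enter:

$$c_-=\frac94+\frac{2r}{3},\qquad c_+=\max_{0\le\tau\le1}g(\tau),\qquad g=\tau(3-\tau)+\sqrt{2r(3-\tau)}.\tag{4}$$

For $r\le4$ one has $c_+=2+2\sqrt r$. We prove two results.

**(i) Radiating fronts.** *Let $(r,c)$ belong to either of the regions*

$$\begin{aligned}\text{I:}\quad&c_-<c<c_+\ \ \text{and}\ \ \tfrac92\le c\le\tfrac{24r+45}{22};\\ \text{II:}\quad&0.80\le r\le0.85\ \ \text{and}\ \ 3.45\le c\le3.50.\end{aligned}\tag{5}$$

*Then Eq. (1) has a traveling wave that tends to the CW as $x\to+\infty$, and whose power and chirp approach a nonconstant periodic orbit as $x\to-\infty$. Behind the front $\rho>\rho_r$, and both the crests and the troughs of $\rho$ increase monotonically to their limits. The limiting wave lies entirely in the normal dispersion regime.*

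For $r\ge27/8$, region I is the whole window $c_-<c<c_+$, which stays open up to $r\simeq8.36$. At $u_r=0$ this means $0.75\le|\beta_3|\sqrt{\rho_r}\le1.18$. Region II contains the front in Fig. 2 of Ref. [3], where $\beta_3=-1$, $\rho_r=0.5$, $u_r=-0.543$ and $V=0.69$ give $(r,c)\simeq(0.817,3.48)$. In region II every crest behind the front exceeds $25\rho_r/16$.

**(ii) Radiationless fronts.** *Consider two distinct CWs with powers $\rho_{1,2}>0$ and dispersions $d_{1,2}=1+\beta_3u_{1,2}>0$. A traveling wave of Eq. (1) with velocity $V$ joins them if and only if $d_1\ne d_2$ and*

$$\rho_1=\frac{(2d_1+d_2)(d_1+2d_2)^2}{3\beta_3^2},\quad \rho_2=\frac{(2d_1+d_2)^2(d_1+2d_2)}{3\beta_3^2},\quad V=\frac{1+d_1^2+3d_1d_2+d_2^2}{2|\beta_3|}.\tag{6}$$

Here "joins" means that $\rho$ and $u$ converge to the CW values while their derivatives tend to zero.

Both results rest on an exact change of variables. Let $R=\rho/\rho_r$ and $q=(1+\beta_3u)/d_r$, and define

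$$Y=R^{1/4},\qquad N=qR^{3/4}.$$

With primes denoting derivatives in $s=x/2$, Eq. (2) and its two first integrals become

$$Y''=w_N,\qquad N''=w_Y,\qquad Y'N'=w,\tag{7}$$

$$w=R(q-1)^2(q+2)+c(R-1)(q-1)+\tfrac r2(R-1)^2.\tag{8}$$

This is a reversible Hamiltonian system with indefinite kinetic energy, of the class studied by Hofer and Toland [10] and used for fourth-order equations by Amick and Toland [11]. The CW is the equilibrium $O=(1,1)$, whose spatial eigenvalues obey

$$\lambda^2=4c-18\pm12\sqrt{c_--c}.\tag{9}$$

For $c>c_-$ the point $O$ is a saddle-focus, so no linear wave on the CW is phase-matched to the front. For $r<27/8$ and $\sqrt{6r}<c\le c_-$ all eigenvalues are imaginary, and no front can approach the CW exponentially. This is the finite-amplitude counterpart of the Kawahara threshold in Ref. [5].

For $c_-<c<c_+$ the set $w<0$ has a closed lobe attached to $O$. Some orbits leaving $O$ cross the lobe and escape, while others turn back. We show in the Supplemental Material that an orbit between the two classes bounces across the lobe forever. A comparison of consecutive bounces then forces it to converge to a periodic orbit. The argument adapts topological shooting [10,12], and the comparison is related to the twist property of van den Berg and Vandervorst [13].

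The limiting wave is a frequency comb, with lines $\omega_m$ of power $P_m$. Averaging the first integral $J$ of Eq. (S1) over it gives

$$V=\frac{\sum_mP_mD'(\omega_m)-\rho_rD'(u_r)}{\sum_mP_m-\rho_r}.\tag{10}$$

This is a jump condition of the type introduced in Refs. [5,6], now attached to a front known to exist. The Rankine–Hugoniot velocity of Ref. [3] results from keeping a single line.

A different outcome arises when the far end of the lobe is itself an equilibrium. Take the second CW of (ii) as the reference state. On the first CW, Eq. (2) and its integrals give $w_R=w_q=w=0$. Now Eq. (8) implies the identity

$$(R-1)w_R+(q-1)w_q=2w+(q-1)^2\,[R(1+2q)-2-q].\tag{11}$$

If $q=1$, then $w=0$ gives $R=1$, which is excluded. Otherwise Eq. (11), $w_q=0$ and $w_R=0$ give in turn

$$R=\frac{2+q}{1+2q},\qquad c=3(1+q)(2+q),\qquad r=2(1+2q)^2(2+q).\tag{12}$$

With $q=d_1/d_2$ this is Eq. (6), which proves necessity. Sufficiency is proved in the Supplemental Material.

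These fronts have $c>9/2$ and $c^2-6r=3(2+q)(1-q)^2(2+3q)>0$, whichever end is taken as the reference. Hence Eq. (9) has no imaginary root on either side. A cubic phase-matching rule such as Eq. (7) of Ref. [3] always has a real root, so it cannot detect this case. The fronts are finite-amplitude relatives of the kinks of nonconvex KdV-type models [14]; small-amplitude reductions of Eq. (1) go back to Ref. [15].

Our results concern existence only. We do not prove uniqueness of the profiles, their stability, or their emergence from a step input. The regions (5) are sufficient and are not claimed to be maximal.

In summary, the dNLSE with TOD has exact radiating shock fronts of finite strength, together with an explicit family of fronts that emit nothing.

---

# Supplemental Material

## A. Reduction

Put $a=3-c$ and $\kappa=2-c-r$, and define

$$J=|A_x|^2-2\,\mathrm{Re}(\bar AA_{xx})-a|A|^2,\qquad h=2\,\mathrm{Im}(\bar A_xA_{xx})-\kappa|A|^2-\tfrac r2|A|^4.\tag{S1}$$

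If $\mathcal E$ is the residual of Eq. (2), then $J_x=-2\,\mathrm{Re}(\bar A\mathcal E)$ and $h_x=2\,\mathrm{Im}(\bar A_x\mathcal E)$. On the CW, $J=c$ and $h=c+r/2$. For $A=Y^2e^{i\Phi}$ with $\Phi_x=q$,

$$J=R(3q^2-a)-4Y^3Y_{xx},\qquad h=4Y_xN_x+qJ-R(q^3-aq+\kappa)-\tfrac r2R^2.$$

So these values of $J$ and $h$ are equivalent to $Y''=w_N$ and $Y'N'=w$. Differentiating the latter gives $N''=w_Y$.

Conversely, take an orbit of (7) with nonconstant $Y$. It has $J_x=h_x=0$, hence $\mathcal E=i\gamma A$ with $\gamma$ real and $\gamma R_x=0$. By analyticity $\mathcal E=0$.

Since (7) is reversible, it suffices to construct orbits that leave $O$ at $s=-\infty$. We work in the quadrant $Y,N>0$ and often use

$$Y^5w=N^3-fN+H,\quad f=cY^2-(c-3)Y^6,\quad H=Y^5\left[2R-c(R-1)+\tfrac r2(R-1)^2\right].\tag{S2}$$

In particular $w_{NN}>0$ everywhere. At $O$ one has $w_{NN}=6$, $w_{NY}=4c-18$ and $w_{YY}=-24(c-c_-)$, which gives Eq. (9).

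## B. The set $w\le0$

We assume $c>\max(2,\sqrt{6r})$ and $rc\ge2$. We also assume either $c<c_+$, or $c=c_+$ with $4<r<54$. These conditions hold in all the cases considered. By Eq. (8), $w\le0$ forces $(R-1)(q-1)<0$, except at $O$.

**The lobe.** With $\tau=1-q$, the function $w$ is quadratic in $R$, with discriminant

$$\tau^2\{[c-\tau(3-\tau)]^2-2r(3-\tau)\}.$$

This has the sign of $c-g(\tau)$. Since $g$ is strictly concave and $g(0)<c$, there is a first zero $\tau_0\in(0,1)$. It is simple if $c<c_+$ and double if $c=c_+$.

The points with $w<0$ and $0<\tau<\tau_0$ form a bounded component $F$ of $\{w<0\}$, whose closure avoids $N=0$. By convexity in $N$,

$$F=\{1<Y<Y_+,\ N_b(Y)<N<N_t(Y)\},$$

and $w>0$ in this strip outside $\bar F$. We have $w_N>0$ on the upper boundary and $w_N<0$ on the lower one.

On the line $Y=Y_+$, $w$ vanishes at a single point $E$, where $w_N=0$. If $c<c_+$, the only critical point of $w$ on $\partial F$ is $O$, and so $w_Y(E)>0$. If $c=c_+$, then $E$ is a second critical point. It obeys Eq. (12) with $q<1$, so its height satisfies $N^4=q\,[q(2+q)/(1+2q)]^3<1$.

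**Zeros on horizontal lines.** At fixed $N$, $w$ is a combination of $Y^{-5},Y^{-3},1,Y,Y^4,Y^8$ with signs $+,-,+,\pm,-,+$. By Descartes' rule it has at most four zeros, counted with multiplicity. Moreover, with $\mathcal D=Y\partial_Y$ and $q\le1$,

$$\mathcal D(\mathcal D-1)(\mathcal D-4)w=112rR^2-270Rq^3+84cq\ \ge\ q\,(112rR^2-270R+84c)>0,$$

because $rc\ge2$. By Rolle's theorem, $w$ has at most three zeros on the half-line $Y\ge\max(1,N^{1/3})$, which contains all zeros with $Y>1$.

For $N\ne1$, $w$ is positive at both ends of this half-line, so it has at most two zeros there. For $N=1$, the point $O$ already accounts for two. In either case

$$w=w_Y=0,\ \ Y>1\quad\Longrightarrow\quad w_{YY}>0.\tag{S3}$$

Thus every critical point of $N_t$ is a strict maximum and every critical point of $N_b$ is a strict minimum. Each function has at most one. This determines the shape of $F$:

- If $c>c_-$, then $w_{YY}(O)<0$. So $N_t$ rises from 1 to a maximum $N_{\max}$ at some $Y_{\rm top}$ and then falls, while $N_b$ first falls from 1. We write $N_{\min}=\inf N_b$.
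- If $c=c_+$, then $F$ lies above the horizontal line through $E$, so $N_b$ falls throughout.
- If $c=c_+\le c_-$, the count of zeros gives $w(Y,1)>0$ for $Y>1$, so $N_t$ also falls throughout.

**The side $Y<1$.** Let $c>c_-$. Wherever $w(Y,1)<0$ with $Y<1$, the slice $w<0$ is again an interval $(N_b,N_t)$, with $0<N_b<1<N_t$. On $w=0$, Eq. (11) gives

$$(1-R)Yw_Y=4R(q-1)^2[2+q-R(1+2q)]+w_q\,[R(7q-4)-3q].$$

On the lower boundary $w_q<0$, $q>1$ and $R<q^{-4/3}$. Since $7q-4\le3q^{7/3}$, both terms are positive. Hence $w_Y>0$ on the lower boundary.

For the upper boundary we use the following fact.

**(B)** *Suppose $w(Y_a,1)<0$ and $w(Y_a,n)<0$ for some $Y_a<1$ and $1<n\le N_{\max}$. Then $w(Y,1)<0$ on $[Y_a,1)$. There is a unique $Y_*\in(Y_a,1)$ with $N_t(Y_*)=n$, and $w_Y>0$ on the upper boundary over $[Y_*,1)$.*

Indeed, the line $N=1$ has a double zero at $O$, one zero in $Y>1$ and one in $Y<Y_a$, so it has no others. A line at height $m\in(1,n]$ has two zeros in $Y>1$ and one in $Y<Y_a$. By convexity $w(Y_a,m)<0$, while $w(1,m)>0$. So the line has exactly one zero in $(Y_a,1)$, and it is simple with $w_Y>0$.

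## C. Laps

A *lap* is the arc of an orbit from one zero of $Y'$ to the next, if there is one. Where $w\neq0$, neither $Y'$ nor $N'$ can vanish. Away from $O$ and $E$, turning points are nondegenerate: minima of $Y$ lie on the upper boundary and maxima on the lower one. We note that

$$Y'''=w_{NN}N'\ \ \text{if}\ Y'=0,\qquad N'''=w_{YY}Y'\ \ \text{if}\ N'=0.\tag{S4}$$

Along a lap, $\sigma=Y'^2$ satisfies

$$\frac{d\sigma}{dY}=2w_N,\qquad\frac{dN}{dY}=\frac w\sigma.\tag{S5}$$

**(C1)** *An orbit that stays in a compact subset of the quadrant on a half-line has its velocity bounded by a constant depending only on that set. If $Y$ is also monotone, the orbit tends to an equilibrium.*

The first claim holds because the accelerations are bounded. In the monotone case $Y'$ and $Y''$ tend to zero, and so do $w$ and $w_N$. This fixes the limit of $N$, and $N''=w_Y$ forces $w_Y=0$ there.

**(C2)** *Let two laps of finite duration adjoin a nondegenerate turning point where $N'\ne0$. Suppose they do not meet at any interior point with $w\ge0$. If the turning point is a minimum, the lap that starts with larger $N$ is strictly longer in $Y$. If it is a maximum, that lap is strictly shorter.*

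Consider a minimum, and label the laps so that $N_1>N_2$ at first. While this holds, $\sigma_1-\sigma_2$ increases from zero, because $w_{NN}>0$. At a first meeting point we would have

$$\frac{d(N_1-N_2)}{dY}=w\left(\frac1{\sigma_1}-\frac1{\sigma_2}\right)>0,$$

which is impossible. So $\sigma_1>\sigma_2$ until lap 2 ends. At a maximum the same argument, run toward decreasing $Y$, gives $\sigma_1<\sigma_2$.

Now let $c>c_-$, and fix $Y_*<1<Y^*<Y_+$. Denote by $\alpha_1$ and $\alpha_2$ the upper and lower boundaries over $[Y_*,1)$, and by $\alpha_3$ the lower boundary over $(1,Y^*]$. Assume:

**(H1)** $w(Y,1)<0$ on $[Y_*,1)$, $w_Y>0$ on $\alpha_1$, and $w_Y<0$ on $\alpha_3$.

By Sec. B, $w_Y>0$ on $\alpha_2$ as well.

**(C3)** *(a) A lap that starts on $\alpha_1$ with $N'\ge0$ passes above $O$ with $Y',N'>0$. If it ends at $Y\le Y^*$, it ends on $\alpha_3$ with $N'<0$, and its interior points with $w\ge0$ have $N>1$.*

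*(b) A lap that starts on $\alpha_3$ with $N'\le0$ passes below $O$. If it ends at $Y\ge Y_*$, it ends on $\alpha_1$ with $N'>0$, and its interior points with $w\ge0$ have $N<1$.*

In (a), $Y''$ and $N''$ are positive at the start. The orbit moves up and right, above the falling arc $\alpha_1$ and above $O$. It next meets $w=0$ on the upper boundary of $F$. There $Y''>0$, so it is $N'$ that vanishes, and $N''\le0$. At the apex of $F$, Eqs. (S3) and (S4) would send the orbit on above $F$, and the lap could not end. So it enters $F$, moving down and right.

It cannot leave $F$ through the upper boundary. That would require $N''\ge0$. The apex is excluded by (S4), and from the falling part the orbit would continue above $F$ without turning. So it reaches $\alpha_3$, where $N''<0$ prevents $N'$ from rising to zero. Hence $Y'=0$ and $N'<0$.

In (b), the orbit moves down and left, below $\alpha_3$ and $O$, until it meets $\alpha_2$. There $Y''<0$, so it is $N'$ that vanishes, and $N''>0$. The orbit then moves up and left, away from $\alpha_2$, and reaches $\alpha_1$. There $N''>0$ prevents $N'$ from falling to zero. Hence $Y'=0$ and $N'>0$.

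We call the laps that end as in (C3) *small*. By this description they lie in a fixed compact subset of the quadrant.

## D. An existence criterion

Let $c>c_-$. Assume (H1) and the following two conditions.

**(H2)** No lap starting at the right end of $\alpha_3$ with $N'\le0$ ends at $Y\ge Y_*$.

**(H3)** Every lap starting at the left end of $\alpha_1$ with $N'\ge0$ crosses $Y=Y_+$.

We show that a front as in (i) exists if $c<c_+$, and that an orbit from $O$ to $E$ exists if $c=c_+$.

**Step 1: a family of orbits leaving $O$.** The unstable manifold of $O$ is two-dimensional and lies in the level $Y'N'=w$. On it, near $O$,

$$Y''=2(\mathrm{Re}\,\lambda)Y'-|\lambda|^2(Y-1)+\text{quadratic terms},\qquad\mathrm{Re}\,\lambda>0.$$

Its orbits therefore spiral. By reversibility, no orbit tends to $O$ with $Y$ monotone.

The minima near $O$ lie on $\alpha_1$ and have $Y'''>0$, hence $N'>0$. They form a curve of states $\Gamma(\theta)$, $\theta\le0$, which we parametrize so that $\Gamma(\theta+1)$ is the minimum following $\Gamma(\theta)$. We extend $\Gamma$ by this rule for as long as both intervening laps end strictly inside $(Y_*,Y^*)$. By (C3) and nondegeneracy, this gives a continuous curve on a maximal interval $\theta<\Theta$.

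Suppose $\Theta=\infty$. Then the orbit through $\Gamma(0)$ consists of small laps only. By (C2) and (C3), applied at the maxima, its minima decrease to a limit. By (C1), a subsequence of the states at these minima converges to a state on $\alpha_1$ with $N'\ge0$. The next two laps of the limit orbit end, by (C1), and are limits of small laps. They therefore join two equal minima, which contradicts (C2) and (C3).

So $\Theta<\infty$. In the same way, the two laps following $\Gamma(\Theta-1)$ are small. By maximality one of them ends at $Y^*$ or at $Y_*$, and (H2) excludes the first case. Thus $\Gamma$ extends continuously to $\Theta$, and $\Gamma(\Theta)$ is at the left end of $\alpha_1$.

**Step 2: shooting.** For $\theta\le\Theta$, let $s=0$ be the time at which the lap from $\Gamma(\theta)$ crosses $Y=1$. There $Y',N'>0$. Let $\mathcal C=\{Y'\le0,\ N'\le0\}$, and define two sets of parameters:

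- $\theta\in\mathcal A$ if $Y(s_1)>Y_+$ for some $s_1>0$, while $Y>1$ and $(Y',N')\notin\mathcal C$ on $(0,s_1]$.
- $\theta\in\mathcal B$ if for some $s_1>0$ we have $Y<Y_+$ on $[0,s_1]$, and at $s_1$ either $Y<1$ or both $Y',N'<0$.

These sets are open and disjoint. By (H3), $\Theta\in\mathcal A$. By (C3), all very negative $\theta$ lie in $\mathcal B$. Hence some $\theta$ lies in neither set, and we fix it.

Let $T$ be the first positive time at which $Y\notin(1,Y_+)$ or $(Y',N')\in\mathcal C$. Before $T$, $N$ can decrease only inside $F$, so $N\ge N_{\min}$. There is no blow-up either, since Eq. (2) is a linear equation with bounded coefficients while $|A|$ is bounded. If $T$ were finite, one of three cases would occur.

1. $Y(T)=Y_+$. If $Y'(T)=0$, the orbit is at $E$. By (S4), $N'<0$ would give $Y>Y_+$ just before $T$. So would $N'=0$ when $c<c_+$, since then $Y''''=w_{NN}w_Y>0$. When $c=c_+$, $N'=0$ would be an equilibrium state, which cannot be reached in finite time. So either $Y'>0$, or $Y'=0$ and $N'>0$. In both cases the orbit crosses $Y_+$, and $\theta\in\mathcal A$.

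2. $Y(T)=1$. Either $Y'<0$, or the orbit is at $O$ with $Y'''\ne0$. It crosses $Y=1$, and $\theta\in\mathcal B$.

3. $1<Y(T)<Y_+$ and the velocity reaches $\partial\mathcal C$. If only $Y'$ vanishes, then $Y''<0$. If only $N'$ vanishes, then $N''<0$, because $N''=0$ would give $N'<0$ just before $T$, by (S3) and (S4). If both vanish, reversibility gives $Y',N'<0$ at time $2T$. In each case $\theta\in\mathcal B$.

Hence $T=\infty$. Also $N\le N_{\max}$, since otherwise $Y',N',Y''$ would stay positive and $Y$ would reach $Y_+$. The orbit thus stays in a compact set. It has $N'>0$ whenever $Y'\le0$, and in particular at every turning point.

If $c=c_+$, then $w_Y<0$ on the whole lower boundary of $F$. By (C3a), a first maximum would have $N'<0$. So $Y$ increases forever, and the orbit tends to $E$ by (C1).

**Step 3: convergence when $c<c_+$.** By (C1), the orbit turns infinitely often for $s>0$. Each descending lap has $N'>0$, so its interior lies in $F$. Then (C2) applies at every turning point and shows that both the maxima and the subsequent minima increase. Call their limits $M\le Y_+$ and $m>1$. By (C3a), the first maximum already exceeds $Y^*$.

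Take any limit of the states at the maxima. Its orbit has $m\le Y\le M$ for all $s$, and $Y(0)=M$. The computation in case 1 shows that $Y$ cannot have a maximum at $E$, so $M<Y_+$. By (C1) and nondegeneracy, the limit orbit turns alternately at $M$ and at $m$, with $m<M$.

Its descending laps have $N'\ge0$. An interior zero of $N'$ would have $N''=0$ and, by (S3) and (S4), $N'''<0$, which is impossible. So (C2) applies again. Since adjacent laps have equal length, $N'=0$ at every turning point.

The limit state is therefore unique, namely $(Y,N,Y',N')=(M,N_b(M),0,0)$. Its orbit is even about each turning point, hence periodic, and it lies in $\bar F$, where $0<q<1$. The original orbit converges to it. This proves the criterion.

## E. Region I

Here $r\ge c/2\ge9/4$. Put $G=Y^5w$ and $Y=e^\eta>1$. From Eq. (S2),

$$G(Y,N)-G(1/Y,N)=(N-1)\,[f(1/Y)-f(Y)]+2\sum_{j\ \rm odd}\gamma_j\frac{\eta^j}{j!},$$

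$$\gamma_j=c\,(5^j-9^j+6^j-2^j)+2\cdot9^j-3\cdot6^j+\tfrac r2\,(5^j-2\cdot9^j+13^j).$$

One finds $\gamma_1=0$ and $\gamma_3=18(24r+45-22c)\ge0$. For $j\ge5$, $\gamma_j>c\,(13^j-6\cdot9^j)/4>0$. Also, since $c\ge9/2$,

$$f(1/Y)-f(Y)=2[(c-3)\sinh6\eta-c\sinh2\eta]>0.$$

Therefore $G(1/Y,N)<G(Y,N)$ for $Y>1$ and $N\ge1$.

The function $f$ is unimodal, with its maximum at some $Y\le1$, and $f(1)=3$. Subtracting the equations for the two roots of the cubic (S2) gives

$$N_b^2+N_bN_t+N_t^2=f.\tag{S6}$$

At $Y_{\rm top}$ we have $f<3$ and $N_t>1$, so $N_b<1$. Hence $w(Y_{\rm top},1)<0$, while $w(Y_{\rm top},N_{\max})=0$.

So (B) applies with $Y_a=1/Y_{\rm top}$ and $n=N_{\max}$. It yields $Y_*\in(Y_a,1)$ with $N_t(Y_*)=N_{\max}$. By unimodality,

$$f(Y_*)\ge\min\{f(Y_a),f(1)\}>f(Y_{\rm top}).$$

Then Eq. (S6) gives $N_b(Y_*)>N_b(Y_{\rm top})\ge N_{\min}$. Choose $Y^*$ on the falling part of the lower boundary of $F$, with $N_b(Y^*)=N_b(Y_*)$. This gives (H1).

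A lap as in (H2) moves below the height $N_b(Y_*)$, so it misses $\alpha_2$. A lap as in (H3) moves above $N_{\max}$, so it misses $F$. Both conditions follow. The argument also holds for $c=c_+$.

Finally, the bound $c_+<(24r+45)/22$ holds at $r=27/8$. It persists for larger $r$, because $\partial_rg\le2/3$ there. So for $r\ge27/8$, region I is the whole window. For $r>4$, Eq. (12) parametrizes $c_+$ and gives

$$12(c_+-c_-)=13-36q-156q^2-64q^3.$$

This vanishes at $q\simeq0.191$, that is, at $r\simeq8.36$.

## F. Region II

Here $c_-<c<c_+$. Since $g$ increases on $[0,1]$, $F$ is the only component of $\{w<0\}$ in $Y>1$. Take $Y_*^2=3/4$. Direct substitution in Eq. (8) gives the following values, whose signs hold throughout the rectangle.

| $R$ | $N$ | $w$ (coefficients to four decimals) | sign |
|---|---|---|---|
| 9/16 | 1 | $0.5797-0.2361c+0.0957r$ | − |
| 9/16 | 1.08 | $0.9050-0.2900c+0.0957r$ | − |
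| 9/16 | 1.10 | $0.9994-0.3034c+0.0957r$ | + |
| 2 | 1.10 | $0.6352-0.3459c+0.5r$ | − |
| 25/16 | 0.8 | $0.7348-0.2405c+0.1582r$ | + |
| 2 | 0.8 | $1.3612-0.5243c+0.5r$ | − |

**Condition (H1).** The table gives $1.08<N_t(Y_*)<1.10<N_{\max}$. At the point $(Y_*,N_t(Y_*))$ we have $q<1.694$, and

$$Yw_Y=Y^{-4}(H_Y-Nf_Y)=10.125-0.0625c-0.5059r-q\,(10.125-1.375c)>0.3.$$

So (B) applies with $n=N_t(Y_*)$ and $Y_a$ slightly below $Y_*$. Let $Y^*$ be the first zero of $w(Y,0.8)$ in $Y>1$. It lies on the falling part of the lower boundary, and $Y^{*2}>5/4$. This proves (H1), and also the bound on the crests stated in the main text.

Below we write $b=Y^2$ and use, at fixed $N$,

$$\int w_N\,dY=-\frac{3N^2}{4b^2}+\frac{(c-3)b}{2}+\frac{c}{2b}.$$

**Condition (H2).** The lap has $N\le0.8$ and $w_N<0$ until it reaches $Y=1$. Integrating (S5) over $1\le b\le5/4$ gives

$$\sigma|_{Y=1}\ge2(0.2022-0.025c)\ge0.229.$$

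On $[Y_*,1]$ we have $f\le3$, so $w_N(Y,1)\ge0$. As long as $N\le1$, it follows that

$$\sigma\ge0.229-2\int_{Y_*}^1w_N(Y,1)\,dY=0.229-\frac{7.5-1.5c}{18}>0.099.$$

Equation (8) gives $w\ge-c^2(1-R)^2/(12R)$ for $R<1$, and $\int_{Y_*}^1(1-R)^2R^{-1}dY<0.0145$. By (S5), $N$ can therefore rise by at most $0.15$. So $N$ stays below 1, and $\sigma>0$ all the way to $Y_*$.

**Condition (H3).** The lap has $N\ge1.08$ until it reaches $Y=1$. Hence

$$\sigma|_{Y=1}\ge2(0.3054-c/24)>0.319.$$

Put $K=\sigma\,(N-3/4)$, so that $K>0.105$ at $Y=1$. By (S5), $dK/dY=w+2(N-3/4)w_N$. With $\nu=N-1$, Eq. (S2) turns this into

$$\frac{dK}{dY}=w(Y,1)+\tfrac12w_N(Y,1)+Y^{-5}\left[(12-3f)\nu+(16.5+7\nu)\nu^2\right].$$

While $K>0$ we have $\nu>-1/4$, and so

$$\frac{dK}{dY}\ge w(Y,1)+\tfrac12w_N(Y,1)-\frac{(12-3f)^2}{59\,Y^5}.$$

At $b=2$ one has $f\le3.3$ and $H>6$, so $w>0$ for all $N$. Therefore $Y_+^2<2$. On $1\le b\le2$ one has $3\le f\le4$. We bound the integrals of the three terms from 1 to any $Y\le Y_+$.

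- The first is least for $(r,c)=(0.8,3.5)$. Its primitive is then $-\frac1{4Y^4}+\frac{Y^2}4+\frac7{4Y^2}+3.9Y-0.46Y^5+\frac2{45}Y^9$. The minimum is at $Y\simeq1.322$, where the integral equals $-0.0315$ to four decimals.
- The second equals $(b-1)^2[2(c-3)b-3]/(8b^2)$. It decreases in $b$, so it is at least $(4c-15)/32\ge-0.0375$.
- The third is at least $-\frac9{59}\cdot\frac3{16}>-0.029$.

Thus $K>0.005$ up to $Y_+$. So $Y'$ cannot vanish, and the lap crosses $Y_+$. This completes the proof of (i).

## G. Radiationless fronts

Label the CWs so that $q=d_1/d_2<1$, and let $r,c$ be given by Eq. (12). Then $g(1-q)=c$ and $g'(1-q)=0$. Hence $c=c_+$, $4<r<54$, and the first CW is the point $E$. If $c>c_-$, Secs. D and E give the connecting orbit.

If $c\le c_-$, both boundaries of $F$ fall, with $w_Y>0$ on the upper one and $w_Y<0$ on the lower one. We use a monotone shooting argument in the manner of Ref. [10].

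First, an orbit moving in $\bar F$ with $Y'\le0\le N'$ cannot leave $E$, or arrive at $O$, at a finite time. Its velocity there would be nonzero, with $Y'N'=0$. There are three possibilities:

- If $Y'=0$, then (S4) gives $Y'>0$ on both sides of that instant.
- If $N'=0$ and $w_{YY}>0$, then (S4) gives $N'<0$ on both sides.
- The remaining case is $N'=0$ at $O$ with $c=c_-$. The zero of $w(Y,1)$ is then exactly triple, so $N''''=w_{YYY}Y'^2>0$ and $N'<0$ just before arrival.

Each possibility contradicts $Y'\le0\le N'$.

Now start at a point $p\in F$ with velocity $(-v,|w(p)|/v)$, where $v>0$. On the upper boundary $N''>0$, so an exit there has $Y'=0<N'$ and is transversal. On the lower boundary $Y''<0$, so an exit there has $N'=0>Y'$ and is also transversal. The two kinds of exit thus occur on disjoint open sets of $v$.

As $v\to\infty$ the orbit becomes horizontal and leaves through the lower boundary. As $v\to0$ it becomes vertical and leaves through the upper one. So for some $v$ it never leaves $F$, and by (C1) it tends to $O$.

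Finally let $p\to E$, and put $s=0$ where $Y=(1+Y_+)/2$. By (C1) the velocities at $s=0$ are bounded, so a subsequence of these orbits converges. The travel times from $p$ must diverge, since otherwise the limit orbit would leave $E$ at a finite time. The limit is therefore a monotone orbit in $\bar F$, defined for all $s$. By (C1) it joins $E$ to $O$. This completes the proof of (ii).
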